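\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\hi}{\overline{\ell}}
\newcommand{\ve}{\varepsilon}

\title{Influential reputational cheap talk:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expert who wants to look well informed advises a decision maker about a binary state. Vong (2025) shows that her advice is followed when the prior is strong, as long as a high-ability expert is nearly infallible. I derive this complementarity from one chain of inequalities for the reputation that survives a wrong contrarian report. The argument takes no limits and gives explicit bounds on the prior and on the high type's error rate. I also shorten the proof of Vong's second theorem, that the decision maker's payoff is essentially single-dipped in the prior, and locate the dip.
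\end{abstract}

\section{Introduction}

Advice matters most when it goes against what people already believe. An engineer may call a trusted design unsafe, or an auditor may question accounts that everyone regards as sound. Such warnings are also easy to doubt, because an adviser with little information may issue one in the hope of looking insightful.

One might expect a stronger consensus to make the warning easier to dismiss. \citet{vong} shows that the opposite can happen. In his model a sender knows whether her ability is high or low, reports on a binary state, and is paid her reputation once the state is revealed. His main result is that a sufficiently strong prior makes the receiver follow the report, provided the high type's information is close enough to perfect. This paper gives a simpler proof of that result, and of his companion result on welfare.

The first proof tracks one number, the reputation of a sender who contradicts the prior and turns out to be wrong. Under a strong prior, a low type who contradicts it expects to be wrong. She is willing to do so only if being wrong leaves her with a decent reputation. But that reputation is the share of wrong contrarian reports that come from the high type. Since the high type is seldom wrong, wrong contrarian reports must be rare altogether, and the receiver can trust the report. Written out, this is a single inequality (Theorem~\ref{thm:comp}).

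The second proof writes the slope of the receiver's payoff from following the report as a positive combination of two decreasing functions of the sender's cutoff. Checking their signs at one fixed signal then settles the slope on a whole interval of priors (Theorem~\ref{thm:eff}).

Both theorems are proved from the primitives, together with the existence and uniqueness of the equilibrium they describe. They concern equilibria in which a correct report earns strictly more reputation than an incorrect one, which is Vong's standing convention. I show that the first theorem is false without this convention.

\paragraph{Related literature.}
The model and the two theorems are due to \citet{vong}, and his are the only earlier proofs I know of. Cutoff reporting by an expert who knows her ability appears in \citet{levy} and \citet{os}; see also \citet{trueman}. \citet{ho} obtain a different complementarity in a game with two speakers, where a better informed listener is more likely to learn the state.

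Vong proves complementarity by estimating the receiver's payoff separately for each sender type. He takes sequences of priors, experiments and tolerances, and bounds the low type's error through an iterated limit of the indifference condition (his Lemmas 7--9, which build on his Lemmas 1--3 and Proposition 1). The insight that indifference restrains the low type is his. What I add is to read indifference as a lower bound on a posterior and to invert Bayes' rule. This bounds the errors of both types at once, and the separate estimates, the sequences and the limits are no longer needed.

For welfare, I borrow his use of hazard rates to order reputations and his split of the payoff derivative into two effects. His proof goes on to take limits of equilibrium cutoffs, of their derivatives and of signal densities. Mine needs only the convergence of distribution functions at a fixed signal.

\section{Model}

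A sender (she) has private type $h$ with probability $p\in(0,1)$ and type $l$ otherwise. An independent state $s\in\{0,1\}$ equals $1$ with probability $\mu\in[\frac12,1)$. Write
\[
\theta:=\frac{\mu}{1-\mu}
\]
for the prior odds. The sender sees a signal $\ell\in[0,\infty]$ and sends a report $m\in\{0,1\}$. A receiver (he) then chooses an action in $\{0,1\}$, and earns $1$ if it equals the state and $0$ otherwise. A market sees $m$ and $s$. The sender earns her \emph{reputation} $r(m,s)$, the market's posterior probability of type $h$. Report $0$ is called \emph{contrarian}.

In state $s$, the signal has distribution function $A_s$ for the high type and $B_s$ for the low type. These are atomless and continuously differentiable on their supports, which are $[\lo^h,\hi^h]$ for the high type and $[\lo,\hi]$ for the low type in both states. Signals are likelihood ratios: $A_1'(\ell)=\ell A_0'(\ell)$ and $B_1'(\ell)=\ell B_0'(\ell)$. In particular $\lo<1<\hi$. Write $F^h=(A_0,A_1)$, $F^l=(B_0,B_1)$ and $F=(F^h,F^l)$, and let
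\[
G_s:=pA_s+(1-p)B_s
\]
be the signal distribution averaged over types. The following is maintained throughout.\footnote{Vong also assumes that $\mu<1/(1+\lo^h)$, and restricts $F$ to a set $\mathcal F$ defined by a crossing condition. I need neither. The crossing condition is the inequality $z_1<z_0$ of Proposition~\ref{prop:eq}, which follows from Assumption~\ref{asp}.}

\begin{assumption}\label{asp}
\textup{(a)} $0\le\lo^h<\lo<\hi<\hi^h\le\infty$.
\textup{(b)} On $(\lo,\hi)$, for each $s$,
\[
\frac{B_s'}{B_s}>\frac{A_s'}{A_s}
\qquad\text{and}\qquad
\frac{B_s'}{1-B_s}>\frac{A_s'}{1-A_s}.
\]
\end{assumption}

The perfect experiment $F^*$ sends signal $0$ in state $0$ and signal $\infty$ in state $1$. Let $d(F^h,F^*)$ be the larger of the two state-by-state Prokhorov distances, for any metric that gives $[0,\infty]$ its usual compact topology. The proofs use closeness to $F^*$ only through the high type's \emph{error rate}
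\[
\ve:=\max\{1-A_0(\lo),\ A_1(\hi)\}<1 .
\]

In an equilibrium, both players best respond and beliefs follow Bayes' rule. A report sent with positive probability is sent with positive probability in both states. So when both reports are used, Bayes' rule determines the rewards for being right,
\[
D_0:=r(0,0)-r(1,0),\qquad D_1:=r(1,1)-r(0,1).
\]

\begin{definition}\label{def}
An equilibrium is \emph{informative} if both reports have positive probability and $D_0,D_1>0$. It is \emph{influential} if the receiver's expected payoff exceeds $\mu$, which is what he gets without advice.
\end{definition}

Vong calls an equilibrium informative if some report moves the receiver's belief, and imposes $D_0,D_1>0$ as a convention after his Lemma 1. Definition~\ref{def} describes the resulting class. Appendix~\ref{app:conv} explains what the convention excludes.

\section{Informative equilibrium}

The sender's posterior odds on state $1$ are $\theta\ell$. Her expected gain from reporting $1$ instead of $0$ therefore has the sign of
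\begin{equation}\label{eq:gain}
\theta\ell D_1-D_0 .
\end{equation}

\begin{lemma}\label{lem:cut}
In any informative equilibrium, both types almost surely report $0$ below the cutoff $c:=D_0/(\theta D_1)$ and report $1$ above it. Moreover, $\lo<c<\hi$.
\end{lemma}

All proofs are in Appendix~\ref{app:proofs}. The bounds on $c$ say that the low type uses both reports. A report that she never used would identify the high type even when wrong.

Lemma~\ref{lem:cut} is enough to prove that the equilibrium is influential. To show that it exists and to vary the prior, suppose that the market expects a cutoff $z\in[\lo,\hi]$. Reputations are then
\begin{equation}\label{eq:rep}
r(0,s)=\frac{pA_s(z)}{G_s(z)},\qquad
r(1,s)=\frac{p(1-A_s(z))}{1-G_s(z)} .
\end{equation}
Write $D_0(z)$ and $D_1(z)$ for the resulting rewards. Where both are positive, put
\[
\Theta(z):=\frac{D_0(z)}{zD_1(z)} .
\]
These are the prior odds that make the sender indifferent at signal $z$. None of these functions depends on $\mu$.

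\begin{proposition}\label{prop:eq}
\leavevmode
\begin{enumerate}
\item $D_1'>0>D_0'$ on $(\lo,\hi)$. Each $D_s$ has a unique zero $z_s$ there, and $z_1<z_0$.
\item $\Theta$ falls from $\infty$ to $0$ on $(z_1,z_0)$, with $\Theta'<0$. An informative equilibrium exists, and every informative equilibrium has the cutoff $c=c(\mu):=\Theta^{-1}(\theta)$.
\item In it, the receiver's payoff is $U(\mu)=\max\{M(\mu),\mu\}$, where
\begin{equation}\label{eq:M}
M(\mu):=\mu\bigl(1-G_1(c)\bigr)+(1-\mu)G_0(c)
\end{equation}
is his payoff from following the report. If $\theta c\le1$, then $M(\mu)>\mu$.
\end{enumerate}
\end{proposition}

I can therefore speak of \emph{the} informative equilibrium. The formulas for $c(\mu)$ and $M(\mu)$ make sense for all $\mu\in(0,1)$, and $c'(\mu)<0$. The sender's posterior odds at the cutoff, $\theta c=D_0(c)/D_1(c)$, rise continuously and strictly from $0$ to $\infty$ with $\mu$. As in Vong's paper, $\mu^I_{p,F}$ denotes the prior at which they equal $1$. At that prior the sender reports the state she considers more likely.

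\section{Complementarity}

The first theorem is Theorem 1 of \citet{vong}, with explicit constants.

\begin{theorem}[Complementarity]\label{thm:comp}
The informative equilibrium is influential whenever
\begin{equation}\label{eq:main}
\frac{1}{\theta\lo}+\frac{\theta\ve}{1-\ve}\le p .
\end{equation}
Consequently, fix $p$, $F^l$ and any $\mu^*\in\bigl(1/(1+p\lo),1\bigr)\subset(\frac12,1)$. For each $\mu\in[\mu^*,1)$ there is $\delta^*>0$, depending only on $(\mu,p,F^l)$, such that the informative equilibrium is influential if $d(F^h,F^*)<\delta^*$.
\end{theorem}

The two terms in \eqref{eq:main} match the theorem's two requirements. The first is small when the prior is strong. It bounds the reward $D_1$ for being right in the likely state, because a larger reward would stop the low type from ever being contrarian. A wrong contrarian report thus retains a reputation of at least $p-1/(\theta\lo)$.

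The second term is small when the high type is accurate relative to the prior. It bounds the same reputation from above if the receiver ignores the report. He ignores it only when wrong contrarian reports are common, and then almost all of them come from the low type. Under \eqref{eq:main} the two bounds are incompatible.

For example, if $p=\lo=\frac12$ and $\mu=\frac89$, any error rate up to $\frac1{33}$ suffices. Condition \eqref{eq:main} is sufficient only; by part 3 of Proposition~\ref{prop:eq}, the equilibrium is also influential whenever $\mu\le\mu^I_{p,F}$.

\section{Allocative efficiency}

Let $z^\circ\in(\lo,\hi)$ be the unique solution of $B_0(z)+B_1(z)=1$, which is the median of the low type's signal when the states are equally likely. Put $\mu^\circ:=1/(1+z^\circ)$.

\begin{theorem}[Allocative efficiency]\label{thm:eff}
Fix $p$ and $F^l$. Let $(F^k)$ be a sequence of profiles with low-type experiment $F^l$ whose high-type experiments converge weakly to $F^*$, and let $U^k$ be the receiver's informative-equilibrium payoff under $F^k$. Then $\mu^I_{p,F^k}\to\mu^\circ$. Moreover:
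\begin{enumerate}
\item For each $\mu_-\in[\frac12,\mu^\circ)$ and all large $k$, $U^k$ is strictly decreasing on $[\frac12,\mu_-]$.
\item For each $\mu_+\in(\mu^\circ,1)$ and all large $k$, $U^k$ is strictly increasing on $[\mu_+,1)\cap[\frac12,1)$.
\end{enumerate}
\end{theorem}

Theorem 2 of \citet{vong} asserts these monotonicities locally, at each prior $\mu$ other than $\lim_k\mu^I_{p,F^k}$. It follows by taking $\mu_-$ or $\mu_+$ strictly between $\mu$ and $\mu^\circ$. The version above is uniform on intervals, and shows that the turning point does not depend on $p$.

The proof rests on two strictly decreasing functions of the cutoff,
\[
X(z):=1-G_0(z)-G_1(z),\qquad Y(z):=D_0(z)-D_1(z).
\]
Differentiate \eqref{eq:M}, and use $G_1'(c)=cG_0'(c)$ and $\theta c=D_0(c)/D_1(c)$. This gives
\begin{align}
M'(\mu)&=X(c)+(1-\mu)G_0'(c)\,(1-\theta c)\,c'(\mu)\notag\\
&=X(c)+w\,Y(c),\qquad\text{where } w:=\frac{(1-\mu)G_0'(c)\,|c'(\mu)|}{D_1(c)}\ge0 .\label{eq:slope}
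\end{align}
The first term is the gain from shifting weight to state $1$, and the second is the gain from the fall in the cutoff. When the high type is nearly perfect, $X$ and $Y$ both change sign near $z^\circ$. Away from $z^\circ$ the two effects agree, so the size of $w$ is irrelevant.\footnote{The proof never solves the limiting indifference condition, which is $\Theta^\infty(z)=\theta$ in the notation of Appendix~\ref{app:eff}. This matters at high priors, because that equation has no solution in $[\lo,\hi]$ when $\theta>1/(p\lo)$.}

\section{Concluding comments}

I end with two by-products of the arguments.

\paragraph{Hazard rates.}
The proofs of Lemma~\ref{lem:cut} and Theorem~\ref{thm:comp} do not use Assumption~\ref{asp}(b). Without it, \eqref{eq:main} still makes every informative equilibrium influential, however many there are.

\paragraph{Symmetric experiments.}
Suppose that $A_0(z)=1-A_1(1/z)$ and $B_0(z)=1-B_1(1/z)$. Then $X(1)=Y(1)=0$. Since $z_1<z_0$, the common value $D_0(1)=D_1(1)$ is positive, so $c(\frac12)=1$. For $\mu>\frac12$ we get $c(\mu)<1$, and \eqref{eq:slope} is positive. The receiver's payoff is thus strictly increasing in the prior, whether or not the high type is nearly perfect.

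\appendix
\section*{Appendices}

\section{Omitted details}\label{app:conv}

This appendix concerns the convention $D_0,D_1>0$ and is not used in the proofs. Consider any equilibrium that uses both reports. The gain \eqref{eq:gain} cannot have the same strict sign at every $\ell\in(0,\infty)$. Hence $D_0$ and $D_1$ are both positive, both negative or both zero. Swapping the labels of the reports turns the second case into the first. The convention thus excludes only the third case, in which every reputation equals $p$.

Lemma 1 of \citet{vong} asserts that reports say nothing about the state in that case. This is not so. Let $\mu>\frac12$. Since $\ell$ is a likelihood ratio and $1$ is interior to both supports, $A_0(1)>A_1(1)$ and $B_0(1)>B_1(1)$. For small $\eta>0$, let the high and low types report $0$ with respective probabilities
\[
\frac12+\eta\,\frac{\mathbf 1\{\ell\le1\}-A_1(1)}{A_0(1)-A_1(1)}
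\qquad\text{and}\qquad
\frac12+\eta\,\frac{\mathbf 1\{\ell\le1\}-B_1(1)}{B_0(1)-B_1(1)} .
\]
Each type then reports $0$ with probability $\frac12$ in state $1$ and $\frac12+\eta$ in state $0$. All reputations equal $p$, so these strategies are optimal. The receiver's posterior odds are $\theta/(1\pm2\eta)$. They differ from $\theta$, but exceed $1$ for small $\eta$.

For every $\mu>\frac12$ and every $F$, there is therefore an equilibrium that moves beliefs and is not influential. Complementarity can hold only under a selection such as Vong's convention.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:cut}}

Since $D_1>0$, the gain \eqref{eq:gain} is negative below $c$ and positive above it. If $c\le\lo$, only the high type sends report $0$, so $r(0,1)=1$, contradicting $D_1>0$. If $c\ge\hi$, only the high type sends report $1$, so $r(1,0)=1$, contradicting $D_0>0$.\qed

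\subsection{Proof of Proposition~\ref{prop:eq}}

\begin{enumerate}
\item By Assumption~\ref{asp}(b), $B_s/A_s$ has a positive derivative on $(\lo,\hi)$ and $(1-B_s)/(1-A_s)$ has a negative one. So in \eqref{eq:rep}, $r(0,s)$ has a negative derivative and $r(1,s)$ a positive one. Hence $D_1'>0>D_0'$.

By \eqref{eq:rep}, $D_0$ has the sign of $A_0-B_0$ and $D_1$ has the sign of $B_1-A_1$. By Assumption~\ref{asp}(a), $A_s-B_s$ is positive on $(\lo^h,\lo]$ and negative at $\hi$. So each $D_s$ has a unique zero $z_s\in(\lo,\hi)$. Also $A_0>B_0$ on $(\lo^h,z_0)$, with equality at $z_0$. Integration by parts, as in the comparison of mean-preserving spreads \citep{rs}, gives
\[
B_1(z_0)-A_1(z_0)=\int_0^{z_0}\ell\,(B_0'-A_0')\,d\ell=\int_0^{z_0}(A_0-B_0)\,d\ell>0 .
\]
Thus $D_1(z_0)>0$, that is, $z_1<z_0$.

\item By part 1, both rewards are positive exactly on $(z_1,z_0)$, and $\Theta$ falls there from $\infty$ to $0$ with $\Theta'<0$. By Lemma~\ref{lem:cut}, the cutoff of an informative equilibrium lies in this interval and solves $\Theta(c)=\theta$. Conversely, if the market expects the cutoff $c=\Theta^{-1}(\theta)$, then \eqref{eq:gain} equals $\theta D_1(c)(\ell-c)$, so this cutoff is optimal for both types. Any best reply of the receiver completes the equilibrium.

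\item Since $G_1'(\ell)=\ell G_0'(\ell)$, we have $G_1(c)<cG_0(c)$ and $1-G_1(c)>c(1-G_0(c))$. The first inequality if $c\le1$, and the second if $c\ge1$, gives $G_1(c)<G_0(c)$. Report $1$ therefore raises the receiver's belief above $\mu\ge\frac12$, and he follows it. His payoff is then $M(\mu)$ if he follows report $0$ and $\mu$ if he does not. If $\theta c\le1$, the first inequality gives $\theta G_1(c)<G_0(c)$, which is $M(\mu)>\mu$.\qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:comp}}

Take an informative equilibrium, with cutoff $c\in(\lo,\hi)$ as in Lemma~\ref{lem:cut}, and suppose that it is not influential. Then following the report earns at most $\mu$, which means that
\begin{equation}\label{eq:ignore}
\theta G_1(c)\ge G_0(c)\ge pA_0(c)\ge p(1-\ve).
\end{equation}
In state $1$, the two reputations average to $p$ and $r(1,1)$ is the larger. Hence
\[
p<r(1,1)=D_1+r(0,1)
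=\frac{D_0}{\theta c}+\frac{pA_1(c)}{G_1(c)}
\le\frac1{\theta\lo}+\frac{\theta\ve}{1-\ve},
\]
where the last step uses $D_0\le1$, $c>\lo$, $A_1(c)\le\ve$ and \eqref{eq:ignore}. So \eqref{eq:main} fails, which proves the first claim.

Now let $\mu>1/(1+p\lo)$, so that $\kappa:=p-1/(\theta\lo)>0$. Then \eqref{eq:main} says that $\ve\le\kappa/(\theta+\kappa)$. Let $\delta^*>0$ be the smallest of $\kappa/(\theta+\kappa)$, the distance from $0$ to $[\lo,\infty]$, and the distance from $\infty$ to $[0,\hi]$. If $d(F^h,F^*)<\delta^*$, the definition of the Prokhorov metric gives $A_0(\lo)\ge1-\delta^*$ and $1-A_1(\hi)\ge1-\delta^*$. So $\ve\le\delta^*$, and \eqref{eq:main} holds.\qed

\subsection{Proof of Theorem~\ref{thm:eff}}\label{app:eff}

A superscript $k$ marks objects computed under $F^k$. Fix $z\in(\lo,\hi)$. Weak convergence gives $A_0^k(z)\to1$ and $A_1^k(z)\to0$. So $X^k(z)\to(1-p)(1-B_0(z)-B_1(z))$ and, by \eqref{eq:rep},
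\[
D_0^k(z)\to\frac{p}{p+(1-p)B_0(z)},\qquad
D_1^k(z)\to\frac{p}{p+(1-p)(1-B_1(z))}.
\]
The limits of $X^k(z)$ and $Y^k(z)$ thus both have the sign of $z^\circ-z$. Also $\Theta^k(z)$ is defined for large $k$ and tends to
\[
\Theta^\infty(z):=\frac{p+(1-p)(1-B_1(z))}{z\,[\,p+(1-p)B_0(z)\,]} .
\]
This function is continuous, and $\Theta^\infty(z^\circ)=1/z^\circ=\mu^\circ/(1-\mu^\circ)$.

Let $\mu_+\in(\mu^\circ,1)$ have odds $\theta_+$. Choose $z<z^\circ$ so close to $z^\circ$ that $\Theta^\infty(z)<\theta_+$. For all large $k$,
\[
X^k(z)>0,\qquad Y^k(z)>0,\qquad \Theta^k(z)<\theta_+ .
\]
Since $\Theta^k$ is decreasing, $c^k(\mu)<z$ for every $\mu\ge\mu_+$. Since $X^k$ and $Y^k$ are decreasing, both are positive at $c^k(\mu)$. By \eqref{eq:slope}, $(M^k)'>0$ on $[\mu_+,1)$. The maximum of two strictly increasing functions is strictly increasing, which proves part 2. In addition, $Y^k(c^k(\mu_+))>0$ means that $\mu^I_{p,F^k}<\mu_+$.

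Next let $\mu_-\in(0,\mu^\circ)$ have odds $\theta_-$, and choose $z>z^\circ$ with $\Theta^\infty(z)>\theta_-$. For all large $k$, the same steps with the inequalities reversed show that $X^k$ and $Y^k$ are negative at $c^k(\mu)$ for every $\mu\le\mu_-$. For these priors, $(M^k)'(\mu)<0$ and $\theta c^k(\mu)<1$. By part 3 of Proposition~\ref{prop:eq}, $U^k=M^k$ on $[\frac12,\mu_-]$, which proves part 1. In addition, $\mu^I_{p,F^k}>\mu_-$.

As $\mu_-$ and $\mu_+$ can be arbitrarily close to $\mu^\circ$, it follows that $\mu^I_{p,F^k}\to\mu^\circ$.\qed

\end{document}
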